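\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cond}{\operatorname{cond}}

\begin{document}

\begin{center}
{\Large\bf Realistic and Unrealistic Models\\[3mm]
in $T^2/\ZZ_N$ Flux Compactification}\\[15pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We ask which winding numbers on a magnetized $T^2/\ZZ_N$ can reproduce the quark mass ratios and the CKM matrix. We first determine the Higgs number for every $N$ and every generation number. We then prove that on $T^2/\ZZ_2$ the models with one Higgs mode fail for every modulus $\tau$. In contrast, for $\sqrt3/2\le\im\tau\le3/2$, all $4096$ three-generation configurations with several Higgs modes in both quark sectors reproduce the data exactly for suitable Higgs expectation values. On any of the orbifolds, equal winding numbers allow arbitrary masses and mixing of three generations. The existence statements follow from a Borsuk--Ulam theorem.
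\end{abstract}

\section{Introduction}

The Standard Model accommodates three generations of quarks, with hierarchical masses and a CP-violating mixing matrix, but it explains none of these features. Extra dimensions with magnetic flux offer a common origin for them. Generations arise as degenerate zero modes, and Yukawa couplings are overlap integrals of the mode functions \cite{CIM}. On the orbifolds $T^2/\ZZ_N$ $(N=2,3,4,6)$ \cite{AKO,twisted}, the number of zero modes is fixed by the flux and by the winding numbers at the fixed points \cite{STT,ISTT}.

Three-generation configurations were listed in Refs.~\cite{ACKO,class}. Imai and Maru \cite{IM} treated $T^2/\ZZ_2$ for any generation number $g$, requiring a Higgs zero mode and an allowed Yukawa coupling. When the left- and right-handed fermions have the same six-dimensional (6d) chirality (Case I), they found no restriction. When the chiralities are opposite (Case II), they found that $146$ of the $256$ winding patterns survive, each with one Higgs mode. They left open the extension to $N=3,4,6$, the constraints from fermion masses, and a disagreement with Ref.~\cite{class} on the Higgs number in Case I.

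Masses and mixing have mainly been studied numerically. Models with few Higgs modes were scanned in Ref.~\cite{comp}, at sample values of the modulus for $N=2$, and were found not to be fully realistic (see also Ref.~\cite{KNT}). With many Higgs modes, approximate fits have been obtained in selected models by treating the vacuum expectation values (VEVs) as parameters \cite{ACKO,GFN,KNT,HKKU}. VEV directions giving mass matrices of rank one or zero were constructed from zeros of mode functions in Ref.~\cite{HKKU}, and the textures of individual Higgs modes were recently classified in Ref.~\cite{tex}. To our knowledge, there has been neither an exclusion proof valid for all moduli nor an existence proof for exact fits.

In this paper, we give both. The results are the following.
\begin{itemize}
\item For all $N$ and $g$, Case I has $2g-1+c$ Higgs modes, where $c$ is read off from the winding numbers. Exactly $2g-1$ of them couple to the fermion zero modes. Case II has at most one Higgs mode. This settles the disagreement noted in Ref.~\cite{IM}, and corrects the lists for $N\geq3$ in Refs.~\cite{class,comp}.
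\item For $g=3$, none of the $146$ patterns of Case II on $T^2/\ZZ_2$ gives the up-type or the down-type mass ratios, whatever the modulus. For $N=3,4,6$, there is no CKM phase if both quark sectors are in Case II.
\item For $g=3$, every pattern of Case I on $T^2/\ZZ_2$ gives the observed mass ratios and CKM matrix exactly, for suitable VEVs, when $\sqrt3/2\le\im\tau\le3/2$. If the quarks have equal winding numbers, arbitrary masses and mixing are obtained for every $N$ and $\tau$.
\end{itemize}
In particular, the classification is complete at $\tau=i$, the value used in Ref.~\cite{IM}.

The plan of the paper is as follows. Section~\ref{sec:setup} describes the zero modes by polynomials. Section~\ref{sec:real} states the conditions for a realistic model and analyzes them in the two cases. Section~\ref{sec:concl} contains our conclusion. The estimates needed for $T^2/\ZZ_2$ are proved in the appendices.

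\section{Set up}
\label{sec:setup}

In this section, we recall the zero modes on magnetized tori and orbifolds \cite{CIM,twisted,STT}, and write them in a form suited to taking products.

\subsection{$T^2$ model}

Let $z=x+\tau y$ with $z\sim z+1\sim z+\tau$, and let $t=\im\tau>0$. A mode function with flux quanta $M$ and Scherk--Schwarz phases $(\alpha_1,\alpha_2)$ satisfies
\begin{equation}
\psi(z+1)=e^{i\pi My+2\pi i\alpha_1}\psi(z),\qquad
\psi(z+\tau)=e^{-i\pi Mx+2\pi i\alpha_2}\psi(z).
\label{bc}
\end{equation}
For $M>0$, the fermion zero modes have 2d chirality $+$ and solve
\begin{equation}
\Bigl(\partial_{\bar z}+\frac{\pi M}{2t}z\Bigr)\psi=0 .
\label{zero}
\end{equation}
For negative flux they have 2d chirality $-$, and their complex conjugates solve Eq.~(\ref{zero}) with $|M|$. \emph{We always take this conjugate when the flux is negative.} Thus $M\ge0$ below, and all boundary data refer to the function solving Eq.~(\ref{zero}). As in Refs.~\cite{class,IM}, Higgs modes are also assumed to be solutions of Eq.~(\ref{zero}). The inner product is $\langle\psi,\psi'\rangle=\int_0^1\!\int_0^1dx\,dy\,\bar\psi\psi'$.

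A solution is $e^{-\pi M|z|^2/2t}$ times an entire function. It has $M$ zeros on $T^2$ by the argument principle, and a product of solutions is a solution with the sum of the fluxes. Two solutions with periodic moduli and the same zeros are proportional, since their ratio is entire and bounded. Any zeros can be prescribed if the phases $\alpha_i$ are left free. Indeed, with $\vartheta(z)=e^{i\pi zy}\theta_1(z|\tau)$, the function $e^{i\pi\im(\bar z_0z)/t}\vartheta(z-z_0)$ is a solution with $M=1$ that vanishes at $z_0$.

\subsection{$T^2/\ZZ_N$ model}

Let $\omega=e^{2\pi i/N}$, and take $\tau=\omega$ if $N\ge3$. We impose $\psi(\omega z)=\eta\psi(z)$, and call a consistent set $(M,\alpha_1,\alpha_2,\eta)$ a sector. The fixed points $z_I$ of the orbifold, with $z_1=0$, have orders
\begin{equation}
(N_I)=(2,2,2,2),\quad(3,3,3),\quad(4,4,2),\quad(6,3,2)
\end{equation}
for $N=2,3,4,6$, respectively. The point $z_I$ has $N/N_I$ preimages on $T^2$.

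With $\omega_I=e^{2\pi i/N_I}$, the boundary conditions give $\psi(z_I+\omega_I\zeta)=u_I(\zeta)\psi(z_I+\zeta)$ for a smooth phase $u_I$. The winding number is defined by
\begin{equation}
u_I(0)=\omega_I^{\rho_I},\qquad 0\le\rho_I<N_I .
\end{equation}
A zero mode vanishes at $z_I$ to an order congruent to $\rho_I$ mod $N_I$. Winding numbers add mod $N_I$ under products.

Let $\sigma_I$ be a solution with simple zeros exactly at the preimages of $z_I$. Since $\sigma_I(\omega z)$ has the same zeros, $\sigma_I$ belongs to an orbifold sector. We also use the invariant elliptic function
\begin{equation}
w=\wp,\quad i\wp',\quad\wp^2,\quad\wp^3\qquad(N=2,3,4,6),
\label{w}
\end{equation}
where $\wp$ is the Weierstrass function. It has degree $N$, so its fibers are the $\ZZ_N$ orbits, with multiplicity $N_I$ over $z_I$.

Suppose that a sector contains a zero mode $\psi\ne0$. Its zeros consist of $\rho_I$ zeros at each preimage of $z_I$, together with some number $n-1\ge0$ of fibers of $w$. Counting them gives
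\begin{equation}
n=\frac{M-V}{N}+1,\qquad V=\sum_I\frac{N}{N_I}\rho_I .
\label{count}
\end{equation}
The fiber $w=w_0$ is the zero set of $\sigma_1^N(w-w_0)$, and the fiber $w=\infty$ is that of $\sigma_1^N$. Since the zeros determine $\psi$, we obtain
\begin{equation}
\psi=\phi\,P(w),\qquad
\phi=\sigma_1^{N(n-1)}\prod_I\sigma_I^{\rho_I},\qquad \deg P\le n-1 ,
\label{poly}
\end{equation}
with a polynomial $P$. Conversely, every such $P$ gives a zero mode of the same sector, because $w$ is invariant. Hence there are exactly $n$ zero modes, and each choice of $n\ge1$ and $(\rho_I)$ gives exactly one sector.

Eq.~(\ref{count}) is the counting formula of Ref.~\cite{STT}. Eq.~(\ref{poly}) is the standard description of sections on a weighted projective line \cite{GL}.

\section{Classification of realistic models}
\label{sec:real}

In this section, we add the quark data to the requirements of Ref.~\cite{IM} and find which configurations meet them.

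\subsection{Realistic conditions}

We consider a quark doublet $Q$ and singlets $u,d$, each coming from one 6d Weyl fermion. The pairs $(\rL,\rR)=(Q,u),(Q,d)$ couple in the bulk to Higgs fields $H_u,H_d$. There are no localized terms, and we work at tree level. The conditions are the following.
\begin{itemize}
\item[(i)] All quark fields have the same number $g\geq2$ of zero modes.
\item[(ii)] Each Higgs field has a zero mode.
\item[(iii)] The Yukawa terms respect the boundary conditions.
\item[(iv)] For $g=3$, some VEVs of the Higgs zero modes give the four observed mass ratios and the observed CKM matrix.
\end{itemize}
The first three are those of Ref.~\cite{IM}. In (iv), the VEVs are free complex parameters, as in Ref.~\cite{HKKU}. We do not constrain the two overall mass scales, which involve the 6d couplings.

For the data we use the running masses at the $Z$ pole \cite{HZ},
\begin{equation}
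\frac{m_u}{m_c}\simeq0.0020,\quad
\frac{m_c}{m_t}\simeq0.0037,\quad
\frac{m_d}{m_s}\simeq0.050,\quad
\frac{m_s}{m_b}\simeq0.019 .
\label{data}
\end{equation}
Our results take the form of inequalities, so they can equally be tested on ratios at another scale.

\subsection{Formulation by polynomials}

Let $\psi^\rL_i,\psi^\rR_j$ be orthonormal zero modes. Let $h$ be the sum of the Higgs zero modes weighted by their VEVs and the 6d coupling. We take the original flux of $Q$ to be positive. The other sign conjugates both mass matrices and affects none of our statements.

In Case I, the two fermion zero modes have opposite 2d chiralities, and the original fluxes have opposite signs. In Case II, the signs agree \cite{IM}. In our convention, the mass matrix is therefore
\begin{equation}
\MM_{ij}=
\begin{cases}
\langle\psi^\rL_i\psi^\rR_j,\,h\rangle&\text{Case I},\\
\langle\psi^\rL_i,\,h\psi^\rR_j\rangle&\text{Case II},\ M^\rL\ge M^\rR,\\
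\langle h\psi^\rL_i,\,\psi^\rR_j\rangle&\text{Case II},\ M^\rL<M^\rR.
\end{cases}
\label{mass}
\end{equation}
Condition (iii) says that the two entries of the inner product lie in the same sector. This fixes the sector of the Higgs field.

By (i) and Eq.~(\ref{poly}), all fermions are described by the same space of polynomials of degree at most $g-1$. They differ in the norm $\|P\|_f=\|\phi^fP(w)\|$, whose Gram matrix is
\begin{equation}
(G_f)_{ij}=\int dx\,dy\,|\phi^f|^2\,\bar w^iw^j\qquad(i,j=0,\dots,g-1).
\label{gram}
\end{equation}
We measure the mismatch of two winding patterns by
\begin{equation}
\kappa(\rho^\rL,\rho^\rR)=
\frac{\max_P\|P\|_\rL/\|P\|_\rR}{\min_P\|P\|_\rL/\|P\|_\rR}
=\cond\bigl(G_\rL^{1/2}G_\rR^{-1/2}\bigr),
\label{kappa}
\end{equation}
where $\cond$ is the ratio of the largest to the smallest singular value. The quantity $\kappa$ is symmetric, equals $1$ for equal patterns, and satisfies $\kappa(\rho,\rho')\le\kappa(\rho,0)\kappa(\rho',0)$. In Appendix~\ref{app:kappa}, we prove that for all patterns
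\begin{equation}
\kappa(\rho,\rho')<16\qquad\text{if}\quad N=2,\quad g=3,\quad \frac{\sqrt3}{2}\le t\le\frac32 .
\label{k16}
\end{equation}

\subsection{Analysis of Higgs numbers}

We first impose (i)--(iii), for arbitrary $N$ and $g$.

\subsubsection*{Case I}

Here $M^\rH=M^\rL+M^\rR$. The winding number $\rho^\rH_I$ equals $\rho^\rL_I+\rho^\rR_I$, reduced by $N_I$ if this sum reaches $N_I$. Each reduction lowers $V^\rH$ by $N$. The Higgs sector contains $\phi^\rL\phi^\rR\neq0$, so Eq.~(\ref{count}) applies and gives
\begin{equation}
n^\rH=2g-1+c,\qquad c=\#\{I\mid\rho^\rL_I+\rho^\rR_I\ge N_I\}.
\label{nH1}
\end{equation}

The products of fermion modes span only the $2g-1$ independent functions $\phi^\rL\phi^\rR w^k$ with $0\le k\le2g-2$. The $c$ Higgs modes orthogonal to them do not couple to the fermion zero modes. The numbers $h_k=\langle\phi^\rL\phi^\rR w^k,h\rangle$ take arbitrary values as $h$ varies. Hence the possible mass matrices are exactly
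\begin{equation}
\MM=A_\rL\,\mathcal H\,A_\rR^T,\qquad A_f=G_f^{-1/2},\qquad \mathcal H_{ij}=h_{i+j},
\label{hankel}
\end{equation}
where $\mathcal H$ is an arbitrary complex Hankel matrix.

For $N=2$ and $g=3$, Eq.~(\ref{nH1}) gives $5\le n^\rH\le9$, as in Ref.~\cite{class}. Ref.~\cite{IM} obtained $3\le n^\rH\le7$ for the following reason. Its Yukawa selection rule uses the winding numbers of the components with 2d chirality $+$, while the counting formula needs those of the component containing the zero mode. For the fermion with negative flux, the two differ by $\rho_I\to1-\rho_I$. With this replacement in the counting formula, that calculation gives Eq.~(\ref{nH1}).

\subsubsection*{Case II}

Suppose that $M^\rL\ge M^\rR$. By (i), $M^\rH=M^\rL-M^\rR=V^\rL-V^\rR$. The winding number $\rho^\rH_I$ equals $\rho^\rL_I-\rho^\rR_I$, increased by $N_I$ if this difference is negative. If a Higgs zero mode exists, Eq.~(\ref{count}) gives
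\begin{equation}
n^\rH=1-\#\{I\mid\rho^\rL_I<\rho^\rR_I\},
\end{equation}
so no difference can be negative. Conversely, if none is negative, $\phi^\rL/\phi^\rR$ is a Higgs zero mode. Including the case $M^\rL<M^\rR$, we find that (ii) holds if and only if
\begin{equation}
\rho^\rL_I\ge\rho^\rR_I\ \text{ for all }I,\qquad\text{or}\qquad
\rho^\rL_I\le\rho^\rR_I\ \text{ for all }I,
\label{order}
\end{equation}
and then $n^\rH=1$. For $N=2$, this is the criterion of Ref.~\cite{IM}. Multiplication by the Higgs mode leaves the polynomial $P$ unchanged. In the two alternatives of Eq.~(\ref{order}), we therefore have
\begin{equation}
\MM\propto G_\rL^{1/2}G_\rR^{-1/2}\qquad\text{or}\qquad
\MM\propto G_\rL^{-1/2}G_\rR^{1/2}.
\label{mass2}
\end{equation}
The masses $m_1\le\dots\le m_g$ are all nonzero when $h\neq0$, and $m_g/m_1=\kappa(\rho^\rL,\rho^\rR)$.

Table~\ref{tab:count} counts the patterns. In Case I, the entries are the coefficients of $X^c$ in $\prod_I\frac12N_I[N_I+1+(N_I-1)X]$. In Case II, they are $2\prod_I\frac12N_I(N_I+1)-\prod_IN_I$. After identifying $\rL\leftrightarrow\rR$, the row $N=2$ agrees with Table~1 of Ref.~\cite{comp}. For $N\ge3$, that reference, following Ref.~\cite{class}, also lists $n^\rH=4$ in Case I and $n^\rH=2$ in Case II. By the above, neither can occur when (iii) holds.\footnote{The origin appears to be the conjugation of $\eta$ that accompanies a reversal of the flux, which is immaterial for $N=2$. If we count the Higgs modes with $\bar\eta^\rH$ in place of $\eta^\rH$ for $N=3$, we find eleven unordered pairs with four modes, the number listed in Ref.~\cite{comp}.}

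\begin{table}[ht]
\centering
\begin{tabular}{c|c|ccccc|c}
\hline\hline
&&\multicolumn{5}{c|}{Case I}&Case II\\
$N$&total&$c=0$&$1$&$2$&$3$&$4$&allowed\\
\hline
2&256&81&108&54&12&1&146\\
3&729&216&324&162&27&--&405\\
4&1024&300&460&228&36&--&568\\
6&1296&378&585&288&45&--&720\\
\hline\hline
\end{tabular}
\caption{Numbers of ordered pairs $(\rho^\rL,\rho^\rR)$, for any $g$.}
\label{tab:count}
\end{table}

\subsection{Analysis of masses and mixing}

We now set $g=3$ and impose (iv).

\subsubsection*{Case I}

Let both quark sectors be in Case I. Some mass textures can be reached from any mass matrices by a change of weak basis \cite{BLM}. We show that the form (\ref{hankel}) has a similar property.

Fix a unitary matrix $V_{\rm CKM}$ and positive masses $m^f=\diag(m^f_1,m^f_2,m^f_3)$ for $f=u,d$. Put $\kappa_f=\kappa(\rho^Q,\rho^f)$, and assume for each $f$ that
\begin{equation}
\rho^f=\rho^Q,\qquad\text{or}\qquad
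m^f_{k+1}>\kappa_f\,m^f_k\quad(k=1,2).
\label{gap}
\end{equation}
It is enough to find $U\in U(3)$ and matrices of the form (\ref{hankel}) such that
\begin{equation}
\MM_u\MM_u^\dagger=U(m^u)^2U^\dagger,\qquad
\MM_d\MM_d^\dagger=UV_{\rm CKM}(m^d)^2V_{\rm CKM}^\dagger U^\dagger .
\label{goal}
\end{equation}

First, we reduce the Hankel condition to one equation. A symmetric $3\times3$ matrix is Hankel if and only if its $02$ and $11$ entries agree. Thus $S=A_Q\mathcal HA_Q^T$ runs over the symmetric matrices satisfying one complex linear equation $\ell(S)=0$. Use the polar decomposition $(A_fA_Q^{-1})^T=B_fO_f$, with $B_f$ positive Hermitian and $O_f$ unitary. Then
\begin{equation}
\MM_f\MM_f^\dagger=SB_f^2S^\dagger,\qquad \cond B_f=\kappa_f .
\end{equation}

Next, we ignore the equation $\ell(S)=0$ and construct symmetric matrices $S_f(U)$, continuous in $U\in U(3)$, with
\begin{equation}
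S_f(U)B_f^2S_f(U)^\dagger=U(m^f)^2U^\dagger,\qquad
S_f(e^{i\theta}U)=e^{2i\theta}S_f(U).
\label{section}
\end{equation}
If $\rho^f=\rho^Q$, then $B_f=1$ and we take $S_f(U)=Um^fU^T$. Otherwise, drop the label $f$, let $C=B^T$, and consider the positive matrices
\begin{equation}
\Lambda(s,U)=C^s\,Um^2U^\dagger\,C^s\qquad(0\le s\le1).
\end{equation}
Let $b_-$ and $b_+$ be the extreme eigenvalues of $B$. By the min-max principle, the $k$-th eigenvalue $\mu_k$ of $\Lambda$ lies between $b_-^{2s}m_k^2$ and $b_+^{2s}m_k^2$. These intervals are disjoint by Eq.~(\ref{gap}). Hence the eigenprojections $\Pi_k(s,U)$ have rank one and are smooth. We transport eigenvectors by Kato's equation \cite{Kato},
\begin{equation}
\partial_sv_k=[\partial_s\Pi_k,\Pi_k]\,v_k,\qquad v_k|_{s=0}=\text{the $k$-th column of }U .
\end{equation}
Its solution remains a unit vector in the range of $\Pi_k$ and is continuous in $U$. Under $U\to e^{i\theta}U$ the equation is unchanged, so $v_k\to e^{i\theta}v_k$. At $s=1$, define
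\begin{equation}
T=\sum_k\sqrt{\mu_k}\,v_kv_k^T,\qquad S(U)=C^{-1}TB^{-1}.
\end{equation}
Both matrices are symmetric. The $v_k$ are orthonormal, so $TT^\dagger=\Lambda(1,U)$, and Eq.~(\ref{section}) follows.

Finally, we choose $U$. Eq.~(\ref{goal}) is solved at any zero of the continuous map
\begin{equation}
F(U)=\bigl(\ell(S_u(U)),\ \ell(S_d(UV_{\rm CKM}))\bigr)\in\mathbb C^2,
\end{equation}
which obeys $F(e^{i\theta}U)=e^{2i\theta}F(U)$. For a unit vector $\xi\in\mathbb C^3$, consider the matrix $U(\xi)$ defined by \cite{CR,PR}
\begin{equation}
U(\xi)v=\xi\,(\xi^Tv)+\bar\xi\times v .
\end{equation}
It sends $\bar\xi$ to $\xi$. If $\xi^Tv=0$, then $\bar\xi\times v$ is orthogonal to $\xi$ and has length $|v|$. Thus $U(\xi)$ is unitary. For $\varpi=e^{2\pi i/3}$ we have $\bar\varpi=\varpi^2$, and therefore
\begin{equation}
U(\varpi\xi)=\varpi^2U(\xi),\qquad F(U(\varpi\xi))=\varpi F(U(\xi)).
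\end{equation}
If $F$ had no zero, $F/|F|$ would give a continuous map $S^5\to S^3$ commuting with the free actions of $\ZZ_3$. The Borsuk--Ulam theorem for finite groups \cite{Dold} states that an equivariant map $S^m\to S^n$, between spheres on which a nontrivial finite group acts freely, requires $m\le n$. Hence $F$ has a zero, and we have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{Let $g=3$ and let both quark sectors be in Case I, on any $T^2/\ZZ_N$. Any masses satisfying Eq.~(\ref{gap}), together with any mixing matrix, are obtained exactly for some Higgs VEVs.}
\medskip

For $\rho^Q=\rho^u=\rho^d$, there is no restriction on the masses, on $N$ or on $\tau$. Moreover, all four ratios in Eq.~(\ref{data}) are smaller than $1/16$. By Eq.~(\ref{k16}), all $16^3=4096$ patterns $(\rho^Q,\rho^u,\rho^d)$ on $T^2/\ZZ_2$ satisfy (iv) for every $\tau$ with $\sqrt3/2\le\im\tau\le3/2$.

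\subsubsection*{Case II}

Let us begin with $N=3,4,6$. The reflection $z\to-\bar z$ preserves the lattice and the set of preimages of each fixed point. For $N=3$, the fixed points are $0,\pm i/\sqrt3$. For $N=4$, the sets are $\{0\}$, $\{(1+i)/2\}$ and $\{1/2,i/2\}$. For $N=6$, the three orders are different, so the sets cannot be exchanged.

It follows that $\overline{\sigma_I(-\bar z)}$ solves Eq.~(\ref{zero}) with the same zeros as $\sigma_I$. The two are proportional, and since the reflection is an involution, $|\sigma_I(-\bar z)|=|\sigma_I(z)|$. Eq.~(\ref{w}) also gives $w(-\bar z)=\overline{w(z)}$. Changing variables in Eq.~(\ref{gram}), we see that every $G_f$ is real. The matrices (\ref{mass2}) are then real up to an overall phase, and $\MM\MM^\dagger$ is diagonalized by a real orthogonal matrix.

\medskip\noindent
\textbf{Result 2.} \emph{If both quark sectors are in Case II on $T^2/\ZZ_N$ with $N=3,4,6$, the CKM matrix can be chosen real. Hence (iv) fails.}
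\medskip

The argument holds for any $g$. A similar absence of CP violation at $\operatorname{Re}\tau=0,\pm1/2$ is known in modular flavor models with one Higgs pair \cite{KKTU}.

For $N=2$, the modulus is free. A phase can arise from $\operatorname{Re}\tau$ \cite{KNT}, and $m_1/m_3\sim10^{-5}$ can be reached at large $t$ \cite{comp}. The obstruction lies instead in the relation between the two mass ratios. In Appendix~\ref{app:matrix}, we show that the masses behave as
\begin{equation}
e^{-\pi t\gamma(j-\delta)^2}\qquad(j=0,1,2),
\end{equation}
up to bounded factors and a common scale. The rational numbers $\gamma$ and $\delta$ are fixed by the winding numbers. For unequal patterns, $\log(m_1/m_3)/\log(m_2/m_3)$ then tends to one of $1,\frac83,3,4,5,8$ as $t\to\infty$. The data give about $2.1$ and $1.8$. Appendix~\ref{app:nogo} controls the bounded factors and proves the following.

\medskip\noindent
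\textbf{Result 3.} \emph{Consider Case II on $T^2/\ZZ_2$ with $g=3$, any allowed pattern and any $\tau$. If $m_2/m_3\le1/40$, then}
\begin{equation}
\frac{m_1}{m_2}<4\Bigl(\frac{m_2}{m_3}\Bigr)^{5/3}
\qquad\text{\emph{or}}\qquad \frac{m_1}{m_2}>\frac12 .
\label{nogo}
\end{equation}

For the up-type quarks, the first alternative requires $m_u/m_c<3.6\times10^{-4}$. For the down-type quarks, it requires $m_d/m_s<5.5\times10^{-3}$. The values (\ref{data}) exceed these bounds by factors of more than five and about nine, and both are far below $1/2$. Thus neither quark sector can be in Case II on $T^2/\ZZ_2$.

Results 2 and 3 do not use the independence of $H_u$ and $H_d$. They also cover a single Higgs field coupling to both sectors.

\section{Conclusion and discussion}
\label{sec:concl}

We have studied which winding numbers on $T^2/\ZZ_N$ are compatible with quark masses and mixing. Writing the zero modes as polynomials gave the Higgs numbers for all $N$ and $g$. It also showed that the mass matrix is a Hankel matrix in Case I, up to normalization of the fields, and is fixed by two Gram matrices in Case II.

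On $T^2/\ZZ_2$ with $\sqrt3/2\le\im\tau\le3/2$, the answer is complete. \emph{A three-generation configuration satisfies (i)--(iv) if and only if $Q$, $u$ and $d$ have the same 6d chirality.} The necessity holds for every $\tau$. The winding numbers, which decide whether a Higgs mode exists in Case II, impose no further restriction.

This has a consequence for model building. Where Result~1 applies, a successful fit of the quark sector with free complex VEVs does not test the compactification, because any other mixing matrix could be fitted equally well. Predictions must come from a mechanism that selects the VEVs, such as the residual modular symmetries of Ref.~\cite{HKKU}, or from leptons that share the same Higgs fields.

Several questions remain. For unequal patterns in Case I with $N\ge3$ or $\im\tau>3/2$, we have only the sufficient condition (\ref{gap}). For $N\ge3$, we have not treated models with one quark sector in each case. The Higgs potential, anomaly cancellation and the overall mass scales lie outside our conditions. Localized terms or loop corrections would change Eq.~(\ref{mass2}) and could evade Results~2 and~3.

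\appendix

\section{Mass matrix in Case II on $T^2/\ZZ_2$}
\label{app:matrix}

In this appendix, we write the mass matrix as a diagonal matrix times a matrix with a controlled condition number. We use $q^s=e^{i\pi\tau s}$ and put field labels in subscripts.

Order the fixed points as $0,\frac12,\frac\tau2,\frac{1+\tau}2$. Eq.~(\ref{bc}) gives, as in Appendix~A of Ref.~\cite{IM},
\begin{equation}
(-1)^{\rho_I}=\eta,\quad\eta e^{2\pi i\alpha_1},\quad\eta e^{2\pi i\alpha_2},\quad
(-1)^M\eta e^{2\pi i(\alpha_1+\alpha_2)} .
\end{equation}
Put $a=\rho_1+\rho_2$ and $b=\rho_3+\rho_4$, so that $M=2(n-1)+a+b$. Fourier expansion of Eqs.~(\ref{bc}) and (\ref{zero}), together with the parity condition, gives
\begin{equation}
\psi=e^{i\pi Mzy}\!\!\sum_{p\in\ZZ+a/2}\!\!c(p)\,q^{p^2/M}e^{2\pi ipz},\qquad
\begin{aligned}c(-p)&=(-1)^{\rho_1}c(p),\\ c(M-p)&=(-1)^{\rho_3}c(p).\end{aligned}
\end{equation}
The free coefficients are $c_j=c(j+a/2)$ with $j=0,\dots,n-1$. Every other coefficient is zero or $\pm c_j$. A Gaussian integral gives
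\begin{equation}
\|\psi\|^2=(2Mt)^{-1/2}\sum_jW_j^2|c_j|^2,
\end{equation}
where $W_j=1$ if $j+a/2\in\{0,M/2\}$, and $W_j=\sqrt2$ otherwise. We write $W=\diag(W_j)$.

Let $g=3$. By Eq.~(\ref{mass2}), exchanging $\rL$ and $\rR$ does not change the mass ratios, and equal patterns give equal masses. We thus assume $\rho^\rL=\rho^\rR+\rho^\rH$ with $M_\rH=a_\rH+b_\rH\ge1$. Then $4\le M_\rR\le7$. We normalize the Higgs mode by $c_\rH(a_\rH/2)=1$. Its coefficients have modulus one on $\pm a_\rH/2+M_\rH\ZZ$ and vanish elsewhere. Multiplying the two series, we obtain
\begin{equation}
c_\rL(p)=\sum_{p'}c_\rH(p')\,c_\rR(p-p')\,q^{e(p,p')},\qquad
e(p,p')=\frac{(M_\rH p-M_\rL p')^2}{M_\rR M_\rH M_\rL}.
\label{product}
\end{equation}
For $p=j+a_\rL/2$, the term $p'=a_\rH/2$ contains the $j$-th free coefficient of $\rR$. Factoring out its weight, we write Eq.~(\ref{product}) as
\begin{gather}
c_\rL=D(1+E)c_\rR,\qquad D=\diag\bigl(q^{\gamma(j-\delta)^2}\bigr),\\
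\gamma=\frac{M_\rH}{M_\rR M_\rL},\qquad
\delta=\frac12\Bigl(\frac{M_\rR a_\rH}{M_\rH}-a_\rR\Bigr).
\label{gd}
\end{gather}
The matrix $E$ collects the terms $p'=a_\rH/2\mp k$ with $k\ge1$. Their exponents exceed the leading one by
\begin{equation}
\frac{k}{M_\rR}\Bigl[2p+(k-a_\rH)\frac{M_\rL}{M_\rH}\Bigr]
\quad\text{and}\quad
\frac{k}{M_\rR}\Bigl[M_\rL-2p+(k-b_\rH)\frac{M_\rL}{M_\rH}\Bigr],
\label{excess}
\end{equation}
respectively. In the first series $k\equiv0$ or $a_\rH$ mod $M_\rH$, and in the second $k\equiv0$ or $b_\rH$. Exchanging $a$ and $b$ for all fields reverses the order of $j$ and exchanges the two series. We may therefore assume $a_\rH\le b_\rH$ in our estimates.

In the first series, either $k=a_\rH$, or $k>a_\rH$ and $k\ge M_\rH$. Terms of the latter type have excess at least $k-a_\rH$, so their moduli sum to at most $|q|/(1-|q|)$. The same holds in the second series.

The remaining terms $k=a_\rH$ and $k=b_\rH$, when present, have excess at least $2p/M_\rR$ and $(M_\rL-2p)/M_\rR$. Each numerator is at least $1$ when its term is present, and their sum is $M_\rL\ge M_\rR+1$. By convexity, these terms contribute at most $|q|^{1/M_\rR}+|q|$. Hence the maximal absolute row sum satisfies
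\begin{equation}
\|E\|_\infty\le\epsilon\coloneqq|q|^{1/7}+\frac{3|q|}{1-|q|}.
\label{eps}
\end{equation}

In orthonormal bases, the mass matrix is
\begin{equation}
\MM\propto DX,\qquad X=W_\rL W_\rR^{-1}(1+E'),\qquad E'=W_\rR EW_\rR^{-1}.
\label{DX}
\end{equation}
The diagonal entries of $W_\rL W_\rR^{-1}$ are $1$ or $\sqrt2$, because $a_\rL\ge a_\rR$ and $b_\rL\ge b_\rR$. Since $\|c\|_\infty\le|W_\rR c|\le\sqrt6\|c\|_\infty$, the operator norm obeys $\|W_\rR ZW_\rR^{-1}\|\le\sqrt6\|Z\|_\infty$ for any matrix $Z$. Applying this to $E$ and to $(1+E)^{-1}-1$, we find for $\epsilon<1$ that
\begin{equation}
\cond X\le K\coloneqq\sqrt2\,\bigl(1+\sqrt6\,\epsilon\bigr)\Bigl(1+\frac{\sqrt6\,\epsilon}{1-\epsilon}\Bigr).
\label{K}
\end{equation}

\section{Check of the bound (\ref{k16})}
\label{app:kappa}

It suffices to show $\kappa(\rho,0)<4$ for $\rho\neq0$. We apply Appendix~\ref{app:matrix} with $\rho^\rR=0$ and $\rho^\rL=\rho^\rH=\rho$. Then $M_\rR=4$, $W_\rR=\diag(1,\sqrt2,1)$, and $c_\rR(p)=c_0,c_1,c_2,c_1$ for $p\equiv0,1,2,3$ mod $4$. With $D'=DW_\rL W_\rR^{-1}$, Eq.~(\ref{DX}) gives
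\begin{equation}
\kappa(\rho,0)\le\cond D'\cdot\frac{1+\|E'\|}{1-\|E'\|}.
\label{kb}
\end{equation}

Put $\lambda=|q|^{1/4}$, so that $0.307\le\lambda\le0.507$ in our range of $t$. In each series (\ref{excess}), the powers of $\lambda$ are strictly increasing integers. The terms of order $\lambda^{12}$ and higher thus contribute at most $2\sqrt6\lambda^{12}/(1-\lambda)<0.003$ to $\|E'\|$. The other terms are bounded entrywise by the following matrices, labeled by $(a,b)$:
\begin{gather*}
(0,1):\begin{pmatrix}0&\sqrt2\lambda^5&0\\ \sqrt2\lambda^3&0&\sqrt2\lambda^7\\ 0&\frac{\lambda+\lambda^9}{\sqrt2}&0\end{pmatrix},\qquad
(1,1):\begin{pmatrix}0&\frac{\lambda+\lambda^5}{\sqrt2}&\lambda^8\\ \sqrt2\lambda^3&0&\sqrt2\lambda^3\\ \lambda^8&\frac{\lambda+\lambda^5}{\sqrt2}&0\end{pmatrix},\\
(0,2):\begin{pmatrix}0&0&0\\0&\lambda^8&0\\ \lambda^4&0&0\end{pmatrix},\quad
(1,2):\begin{pmatrix}0&\frac{\lambda}{\sqrt2}&0\\0&\lambda^8&\sqrt2\lambda^3\\ \lambda^4&\frac{\lambda^5}{\sqrt2}&0\end{pmatrix},\quad
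(2,2):\begin{pmatrix}0&0&\lambda^4\\0&2\lambda^8&0\\ \lambda^4&0&0\end{pmatrix}.
\end{gather*}
For $(0,1)$, and for $(1,1)$ without its corner entries, the norm is the larger of the lengths of the middle row and the middle column. The corners add at most $\lambda^8$. For $(0,2)$ and $(2,2)$, the norm is $\lambda^4$. For $(1,2)$, separating the three cyclically placed entries bounds it by $\lambda/\sqrt2+(\lambda^{16}+\lambda^{10}/2)^{1/2}$.

Table~\ref{tab:kappa} gives the resulting bounds, evaluated at the endpoints of the intervals. In every row Eq.~(\ref{kb}) is less than $4$, which proves Eq.~(\ref{k16}).

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|ccc}
\hline\hline
$(a,b)$&$|D'|$ up to a factor&$\cond D'$&$\|E'\|$&$\kappa(\rho,0)$\\
\hline
$(0,1)$&$(1,\lambda^{1/5},\sqrt2\lambda^{4/5})$&1.82&0.37&3.96\\
$(0,2)$&$(1,\lambda^{1/3},\sqrt2\lambda^{4/3})$&3.42&0.07&3.94\\
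$(1,1)$&$(\sqrt2\lambda^{1/3},1,\sqrt2\lambda^{1/3})$&1.13&0.55&3.90\\
$(1,2)$, $\lambda\le0.4$&$(\sqrt2\lambda^{1/7},1,\sqrt2\lambda^{5/7})$&1.97&0.30&3.66\\
$(1,2)$, $\lambda\ge0.4$&$(\sqrt2\lambda^{1/7},1,\sqrt2\lambda^{5/7})$&1.69&0.39&3.86\\
$(2,2)$&$(\sqrt2\lambda^{1/2},1,\sqrt2\lambda^{1/2})$&1.28&0.07&1.48\\
\hline\hline
\end{tabular}
\caption{Upper bounds for $\sqrt3/2\le t\le3/2$.}
\label{tab:kappa}
\end{table}

\section{Check of the inequalities (\ref{nogo})}
\label{app:nogo}

A change of lattice basis and a rescaling of $z$ only relabel the fixed points, and leave the mass ratios unchanged. We may thus assume $t\ge\sqrt3/2$. Suppose that $m_2/m_3\le1/40$. Then $\kappa=m_3/m_1\ge40$. Hence the two patterns differ, and $t>3/2$ by Eq.~(\ref{k16}).

Let $d_1\le d_2\le d_3$ be the moduli of the diagonal entries of $D$, and write $d_k/d_3=|q|^{\Delta_k}$. Table~\ref{tab:delta} evaluates Eq.~(\ref{gd}) for all patterns, using $a_\rH+a_\rR\le2$ and $b_\rH+b_\rR\le2$. In the first three rows, $\Delta_2=\gamma(1+a_\rR)$, $\Delta_1=\gamma(4+2a_\rR)$ and $\gamma\le2/[(4+a_\rR)(6+a_\rR)]$. We read off that $\Delta_2\le1/8$, and that either $\Delta_1=\Delta_2$ or $\Delta_1\ge\frac83\Delta_2$.

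\begin{table}[ht]
\centering
\begin{tabular}{cc|ccc}
\hline\hline
$(a_\rH,b_\rH)$&$(a_\rR,b_\rR)$&$\delta$&$\Delta_2$&$\Delta_1/\Delta_2$\\
\hline
$(0,*)$&$(0,*)$&$0$&$\le1/12$&$4$\\
&$(1,*)$&$-1/2$&$\le4/35$&$3$\\
&$(2,*)$&$-1$&$\le1/8$&$8/3$\\
\hline
$(1,1)$&$(0,0)$&$1$&$1/12$&$1$\\
&$(0,1)$&$5/4$&$1/35$&$3$\\
&$(1,0)$&$3/4$&$1/35$&$3$\\
&$(1,1)$&$1$&$1/24$&$1$\\
\hline
$(1,2)$&$(0,0)$&$2/3$&$1/28$&$5$\\
&$(1,0)$&$1/3$&$1/40$&$8$\\
\hline
$(2,2)$&$(0,0)$&$1$&$1/8$&$1$\\
\hline\hline
\end{tabular}
\caption{Exponents for $a_\rH\le b_\rH$. An asterisk denotes any allowed value.}
\label{tab:delta}
\end{table}

By Eq.~(\ref{DX}) and the min-max principle, each $m_k/d_k$ lies between the extreme singular values of $X$, up to a common factor. The three numbers $m_k/d_k$ therefore differ by at most a factor $K$. In particular,
\begin{equation}
|q|^{1/8}\le\frac{d_2}{d_3}\le K\,\frac{m_2}{m_3}\le\frac K{40}.
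\label{boot}
\end{equation}
From $t>3/2$ we have $\epsilon<0.54$. Eq.~(\ref{K}) then bounds $K$, and Eqs.~(\ref{boot}) and (\ref{eps}) give a better bound on $\epsilon$. Repeating this step, we obtain successively
\begin{equation}
\begin{array}{c|ccccc}
\epsilon<&0.54&0.28&0.09&0.037&0.028\\
\hline
K<&12.8&4.7&2.2&1.7&1.62
\end{array}
\end{equation}
If $\Delta_1=\Delta_2$, then $m_1/m_2\ge1/K>1/2$. Otherwise $d_1d_3^{5/3}\le d_2^{8/3}$, and hence
\begin{equation}
m_1m_3^{5/3}\le K^{8/3}m_2^{8/3}<4\,m_2^{8/3}.
\end{equation}
These are the two alternatives of Eq.~(\ref{nogo}).

\end{document}
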